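\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts,times}

\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Wc}{{\mathcal W}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\sS}{{\mathsf S}}
\newcommand{\sV}{{\mathsf V}}
\newcommand{\sX}{{\mathsf X}}
\newcommand{\sY}{{\mathsf Y}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ku}{{\Bbbk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Pse}{\mathbf{2Cat}}
\newcommand{\AUT}{\mathbf{Aut}}
\DeclareMathOperator{\Ps}{Ps}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Inv}{Inv}

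\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exa}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\begin{document}

\title{Strict models of group actions on 2-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{2-category; group action; coherence; plus construction}
\subjclass[2020]{18N10, 18M20, 20J06}

\begin{abstract}
Bernaschini, Galindo and Mombelli proved that an action of a group on a 2-category has a strict model. We single out a class of strict models, called ample, and prove that the space of ample models of any action, with strict isomorphisms as paths, is acyclic. In particular, an ample model exists and is unique up to isomorphism. We deduce that, for each infinite cardinal $\kappa$, every 2-category $\Bc$ is biequivalent to a single 2-category $\Bc_\kappa$ on which all actions of all groups of cardinality at most $\kappa$ can be made strict. These actions are classified by conjugacy classes of suitable homomorphisms into the ordinary automorphism group of $\Bc_\kappa$, and a plus construction of this group recovers the whole homotopy type of the symmetries of $\Bc$. The bound on the cardinality is optimal, except for an explicit class of 2-categories for which one model serves all groups.
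\end{abstract}

\maketitle

\section*{Introduction}

Groups that act on 2-categories usually do so in a weak sense. An action of $G$ on $\Bc$ is given by pseudofunctors $F_g$, pseudonatural equivalences $\chi_{g,h}:F_gF_h\to F_{gh}$, and modifications $\omega_{g,h,f}$ that express associativity. For instance, a $G$-graded extension of a fusion category $\Cc$ amounts to an action of this kind on the 2-category of $\Cc$-module categories \cite{ENO,BGM}.

The coherence theorem of Bernaschini, Galindo and Mombelli \cite[Theorem 3.1]{BGM} replaces any such action by a strict action on a biequivalent 2-category $\Bc[G]$. There are similar results for categories \cite{Sh}, monoidal categories \cite{Ga} and module 2-categories \cite{D2}. Weak maps in dimensions two and three are strictified in \cite{Ca,Mi}. In these coherence theorems the strict model is built from the given action and is determined only up to equivalence. The same is true of the general rectification of homotopy coherent diagrams \cite[Proposition 4.2.4.4]{Lu}. They leave open whether one 2-category can carry all the actions at once, and whether the weak equivalences between strict models can be replaced by isomorphisms.

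The purpose of this paper is to answer both questions. Fix an infinite cardinal $\kappa$ and a family $\Fc$ of subgroups of $G$. We call a strict $G$-2-category \emph{ample} if its underlying category is free on a graph with stabilizers in $\Fc$, its strict fixed points compute the equivariantization for every subgroup in $\Fc$, and every possible type of orbit of vertices or edges occurs $\kappa$ times. The ample models of an action on $\Bc$ form a 2-groupoid $\Str(\Bc)$, in which models are compared only by strict equivariant isomorphisms. Our main result, Theorem \ref{main}, states that
$$H_*(|\Str(\Bc)|;\Z)\cong H_*(\mathrm{point};\Z)$$
for every group, every 2-category and every action. Already the fact that $\Str(\Bc)$ is nonempty refines the theorem of \cite{BGM}, which is the starting point of our proof. Its connectedness is a uniqueness theorem. We obtain the following consequences.
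\begin{itemize}
\item Every 2-category $\Bc$ is biequivalent to a 2-category $\Bc_\kappa$, depending on neither the group nor the action, on which every action of every group with $|G|\le\kappa$ is equivalent to a strict action (Theorem \ref{universal}).
\item Let $\Gamma$ be the group of strict automorphisms of $\Bc_\kappa$. If $|G|<\kappa$, then $G$-biequivalence classes of actions on $\Bc$ correspond bijectively to conjugacy classes of homomorphisms $G\to\Gamma$ that act freely on 0-cells (Theorem \ref{universal}).
\item Let $\AUT(\Bc)$ be the monoidal 2-groupoid of biequivalences of $\Bc$. Then $B\AUT(\Bc)\simeq B\Gamma^+$, the plus construction being taken with respect to the automorphisms equivalent to the identity (Theorem \ref{plus}).
\end{itemize}
One would like to drop the bound on $|G|$. Theorem \ref{sharp} shows that this is possible exactly when the center $\Zc(\Bc)$ has no nontrivial invertible objects and its unit has no nontrivial automorphisms. In all other cases, some action of a group of cardinality $\kappa^+$ has no strict model with at most $\kappa$ cells.

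Several ideas are borrowed. Equivalent categories become isomorphic after their objects are repeated enough times \cite{FS}, and our uniqueness theorem is an equivariant two-dimensional form of this fact. Pulling 2-cells back to a free category is a standard strictification device \cite{Po,La}. The use of functors out of the translation category $EG$ goes back to Thomason \cite{Th}. The acyclicity argument adapts those of Mather \cite{Ma} and of de la Harpe and McDuff \cite{HM}. Theorem \ref{plus} is an analogue of the Mather--Thurston theorem on homeomorphism groups \cite{Thu}. By Kan and Thurston \cite{KT}, $B\AUT(\Bc)$ is a plus construction of \emph{some} group; here the group is the full automorphism group of a model of $\Bc$.

\medbreak

Sections \ref{S:2cat} and \ref{S:actions} contain the background on 2-categories and on group actions. In Section \ref{S:families} we show that certain 2-groupoids of families are acyclic, and in Section \ref{S:coherence} we prove the main theorem. The 2-category $\Bc_\kappa$ is studied in Section \ref{S:universal}, and the optimality of the results in Section \ref{S:size}. Section \ref{S:tensor} gives an application to graded extensions of fusion categories.

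\section{2-categories}\label{S:2cat}

All 2-categories are strict, and all pseudofunctors are unital. The 2-categories on which groups act are small; collections of them are formed in a larger universe. As in \cite{BGM}, horizontal composition is written $\circ$, vertical composition is written by juxtaposition, and $I_A$ is the identity 1-cell of $A$. We write $\Aut(\Bc)$ for the group of strictly invertible 2-functors $\Bc\to\Bc$.

Let $\Ps(\Ac,\Bc)$ be the 2-category of pseudofunctors, pseudonatural transformations and modifications. The constraint of a transformation $\theta:K\to K'$ at a 1-cell $X:A\to B$ is written $\theta_X:\theta_B\circ K(X)\Rightarrow K'(X)\circ\theta_A$. The monoidal category of endomorphisms of $K$ is denoted by $\Zc(K)$, and $\Zc(\Bc)=\Zc(\Id_\Bc)$ is the \emph{center} of $\Bc$. Exchanging the variables gives an isomorphism
\begin{equation}\label{exchange}
\Ps(\Cc,\Ps(\Ac,\Bc))\cong\Ps(\Ac,\Ps(\Cc,\Bc)),
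\end{equation}
natural with respect to 2-functors; see \cite[\S1.3]{Ve} and \cite{Ca}. On both sides the 0-cells are the pseudofunctors of two variables that are unital in each variable.

\subsection{Free 2-categories}

We call a 2-category \emph{free} if its underlying category is the category of paths in a directed graph. No condition is imposed on 2-cells. These are the cofibrant 2-categories of \cite{La}. The \emph{edges} of the graph are the nonidentity 1-cells that are not composites of two nonidentity 1-cells. Hence isomorphisms of free 2-categories preserve edges. The next lemma is well known \cite{La,Mi}.

\begin{lema}\label{bar}
Let $K:\Ac\to\Bc$ be a pseudofunctor, with $\Ac$ free. There are a 2-functor $\overline K$ and an invertible pseudonatural transformation $\phi:\overline K\to K$, whose construction commutes with composition with automorphisms of $\Ac$ and $\Bc$.
\end{lema}

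\begin{proof}
For a path $X=e_n\circ\dots\circ e_1$ put $\overline K(X)=K(e_n)\circ\dots\circ K(e_1)$, and let $\phi_X:\overline K(X)\Rightarrow K(X)$ be the iterated constraint of $K$. For $\alpha:X\Rightarrow Y$ put $\overline K(\alpha)=\phi_Y^{-1}K(\alpha)\phi_X$. The constraints of $K$ are natural and associative. Therefore $\overline K$ is a 2-functor, and $\phi$ is pseudonatural with identity 1-cell components. No choices have been made.
\end{proof}

\subsection{Classifying spaces of 2-groupoids}

By a \emph{2-groupoid} we mean a 2-category in which every 1-cell is an equivalence and every 2-cell is invertible. Its classifying space $|\sX|$ is the realization of its Duskin nerve. We say that $\sX$ is \emph{acyclic} if $|\sX|$ has the integral homology of a point. In that case $\sX$ is nonempty and any two of its 0-cells are equivalent. We use the following standard facts.

\begin{enumerate}
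\item[(N1)] A biequivalence induces a homotopy equivalence of classifying spaces \cite{CCG}.
\item[(N2)] A connected 2-groupoid is biequivalent to one with a single 0-cell, whose endomorphism category $\Wc$ is a group object in categories \cite{BL}. The nerve of $\Wc$ is then a simplicial group $\Wc_\bullet$, and the classifying space is homotopy equivalent to the realization of $[n]\mapsto B\Wc_n$ \cite{CCG}.
\item[(N3)] Let a group $\Gamma$ act strictly on the right on $\sX$. The Grothendieck construction, whose 1-cells $x\to x'$ are the pairs $(u\in\Gamma,\ \theta:x\to x'u)$, has classifying space homotopy equivalent to the Borel construction $|\sX|_{h\Gamma}$ \cite{CCG}.
\item[(N4)] Let $\pi:\sP\to\sV$ be a 2-functor between 2-groupoids. Suppose that 1-cells lift with any prescribed lift of their target, and 2-cells lift with any prescribed lift of their source. Then the nerve of $\pi$ is a Kan fibration. Its fiber over $v$ is the nerve of the sub-2-category of cells lying over $v$, $I_v$ and $\id_{I_v}$.
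\end{enumerate}
For (N4), recall that the nerves are Kan complexes in which inner horns of dimension at least three have unique fillers \cite{Du}. The condition on 2-cells then makes the map an inner fibration, and the condition on 1-cells makes it an isofibration. An isofibration of Kan complexes is a Kan fibration \cite{Jo}.

\section{Group actions on 2-categories}\label{S:actions}

We use the definitions of \cite[\S2]{BGM}, and as there we assume that actions are unital. The 2-category of $G$-pseudofunctors, $G$-pseudonatural transformations and $G$-modifications is denoted by $\Pse^G(\Ac,\Bc)$. The \emph{equivariantization} is $\Bc^G=\Pse^G(\mathcal I,\Bc)$, where $\mathcal I$ is the unit 2-category. A \emph{$G$-biequivalence} is a $G$-pseudofunctor whose underlying pseudofunctor is a biequivalence. Two actions on the same 2-category are called \emph{equivalent} if they are related by a $G$-biequivalence whose underlying pseudofunctor is pseudonaturally equivalent to the identity. A \emph{strict} action is a homomorphism $G\to\Aut(\Bc)$.

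\begin{teo}[{\cite[Theorem 3.1]{BGM}}]\label{bgm}
For any action of $G$ on $\Bc$ there is a $G$-biequivalence $\Bc\to\Bc'$ such that $G$ acts strictly on $\Bc'$.
\end{teo}

We also use transport of structure; see \cite{Gu} and \cite[Lemma 2.9, Proposition 4.2]{BGM}. Actions can be transported along biequivalences, and a $G$-biequivalence $\Bc\to\Bc'$ has a quasi-inverse $G$-pseudofunctor. Thus it induces biequivalences $\Pse^G(\Ac,\Bc)\to\Pse^G(\Ac,\Bc')$, and $\Bc^H\to(\Bc')^H$ for every subgroup $H$.

\subsection{Fixed points of strict actions}

Let $G$ act strictly on $\Cc$. By \cite[\S4.1]{BGM}, a 0-cell of $\Cc^G$ consists of a 0-cell $A$, equivalences $U_g:A\to gA$, and invertible 2-cells $\Pi_{g,h}:gU_h\circ U_g\Rightarrow U_{gh}$, such that $U_1$, $\Pi_{g,1}$, $\Pi_{1,g}$ are identities and
\begin{equation}\label{eq0}
\Pi_{f,gh}(f\Pi_{g,h}\circ\id)=\Pi_{fg,h}(\id\circ\Pi_{f,g}).
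\end{equation}
A 1-cell consists of $\theta:A\to A'$ and invertible 2-cells $\theta_g:g\theta\circ U_g\Rightarrow U'_g\circ\theta$, such that $\theta_1=\id$ and
\begin{equation}\label{eq1}
(\Pi'_{g,h}\circ\id)(\id\circ\theta_g)(g\theta_h\circ\id)=\theta_{gh}(\id\circ\Pi_{g,h}).
\end{equation}
A 2-cell is $\alpha:\theta\Rightarrow\sigma$ with $(\id\circ\alpha)\theta_g=\sigma_g(g\alpha\circ\id)$.

For a subgroup $H$, let $\Fix_H\Cc$ be the sub-2-category of cells fixed by $H$. Taking identities for all the additional data defines a 2-functor
$$j_H:\Fix_H\Cc\to\Cc^H.$$

If $G$ acts strictly on $\Ac$ and $\Bc$, it acts strictly on $\Ps(\Ac,\Bc)$ by conjugation. We reserve the word \emph{equivariant} for the cells of $\Fix_G\Ps(\Ac,\Bc)$. Let $EG$ be the category with set of objects $G$ and exactly one arrow between any two objects. We regard it as a 2-category, on which $G$ acts by left translation. The 2-category $\Rc$ below is a version of the construction $\Bc[G]$ of \cite{BGM}.

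\begin{prop}\label{cofree}
Let $G$ act strictly on $\Bc$, and put $\Rc=\Ps(EG,\Bc)$.
\begin{itemize}
\item[(i)] For every strict $G$-2-category $\Ac$ there is an isomorphism
$$\Pse^G(\Ac,\Bc)\cong\Fix_G\Ps(\Ac,\Rc),$$
natural for equivariant 2-functors in $\Ac$. Under it, $G$-biequivalences correspond to equivariant pseudofunctors that are biequivalences.
\item[(ii)] For every subgroup $H$, the 2-functor $j_H:\Fix_H\Rc\to\Rc^H$ is a biequivalence.
\end{itemize}
\end{prop}

\begin{proof}
For every strict $G$-2-category $\Cc$ there is an isomorphism
\begin{equation}\label{EG}
\Fix_G\Ps(EG,\Cc)\cong\Cc^G.
\end{equation}
Indeed, an equivariant pseudofunctor $P$ is determined by $A=P(1)$, the 1-cells $U_g=P(1\to g)$, and its constraints $\Pi_{g,h}$ at $1\to g\to gh$. Its associativity axiom is \eqref{eq0}. An equivariant transformation is determined by its component $\theta$ at $1$ and its constraints $\theta_g$ at $1\to g$, and its composition axiom is \eqref{eq1}. Likewise the modification axiom is the condition on 2-cells of $\Cc^G$.

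Next, for every subgroup $H$ the restriction
\begin{equation}\label{res}
\Fix_H\Ps(EG,\Bc)\to\Fix_H\Ps(EH,\Bc)\cong\Bc^H
\end{equation}
is a biequivalence. To see this, choose a map of left $H$-sets $r:G\to H$ that is the identity on $H$. It gives a retraction of $EG$ onto $EH$. The unique natural isomorphism between this retraction and the identity of $EG$ is $H$-equivariant, so composition with $r$ is a quasi-inverse of \eqref{res}. For $H=1$ this says that the evaluation $\ev_1:\Rc\to\Bc$ is a biequivalence.

(i). Let $(\Hc,\gamma,\Pi)$ be a $G$-pseudofunctor, where $\gamma_g:\Hc F_g\to F_g\Hc$. Replace $\gamma_g$ by $U_g=\gamma_gF_g^{-1}$ and $\Pi_{g,h}$ by $\Pi_{g,h}F_{gh}^{-1}$. For a $G$-pseudonatural transformation, replace $\theta_g$ by $\theta_gF_g^{-1}$. Since both actions are strict, the cells $\chi$, $\omega$ and the comparison constraints in the axioms of \cite[\S2]{BGM} are identities. Those axioms become \eqref{eq0}, \eqref{eq1} and the condition on 2-cells, for $\Cc=\Ps(\Ac,\Bc)$. Together with \eqref{EG} and \eqref{exchange}, this gives
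$$\Pse^G(\Ac,\Bc)\cong\Ps(\Ac,\Bc)^G\cong\Fix_G\Ps(EG,\Ps(\Ac,\Bc))\cong\Fix_G\Ps(\Ac,\Rc).$$
If $K$ corresponds to $(\Hc,\gamma,\Pi)$, then $\Hc=\ev_1K$. So $\Hc$ is a biequivalence if and only if $K$ is.

(ii). By (i), the identity of $\Rc$ corresponds to a $G$-biequivalence $\Rc\to\Bc$. Its underlying 2-functor is $\ev_1$, and $(\gamma_g)_P=(gP)(1\to g)$. It induces a biequivalence $\Rc^H\to\Bc^H$ whose composite with $j_H$ is \eqref{res}. Hence $j_H$ is a biequivalence.
\end{proof}

\subsection{The classifying space for actions}\label{S:dictionary}

The biequivalences $\Bc\to\Bc$, with pseudonatural equivalences and invertible modifications, form a monoidal 2-groupoid $\AUT(\Bc)$. Its delooping $B\AUT(\Bc)$ is a connected space with loop space $|\AUT(\Bc)|$ \cite{CH}. It depends only on the biequivalence class of $\Bc$. Its fundamental group is the group of equivalence classes of biequivalences of $\Bc$, and its remaining nonzero homotopy groups are among
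$$\pi_2=\Inv\Zc(\Bc),\qquad\pi_3=\Aut_{\Zc(\Bc)}(\mathbf 1).$$
Here $\Inv$ denotes the group of isomorphism classes of invertible objects.

Monoidal 2-groupoids with invertible objects model pointed connected 3-types \cite{La2}. Hence equivalence classes of actions of $G$ on $\Bc$ correspond, naturally in $G$, to pointed homotopy classes of maps $BG\to B\AUT(\Bc)$, and $G$-biequivalence classes correspond to free homotopy classes; compare \cite{ENO}. This correspondence is not used before Section \ref{S:size}.

\section{Families of 0-cells}\label{S:families}

From now on $\kappa$ is an infinite cardinal. Let $\sX$ be a 2-groupoid with a set of equivalence classes of 0-cells. Define a 2-groupoid $\Fam_\kappa(\sX)$ as follows. A 0-cell is a family $(x_i)_{i\in I}$ of 0-cells of $\sX$ in which every equivalence class occurs for exactly $\kappa$ indices. A 1-cell is a bijection $u:I\to I'$ together with 1-cells $x_i\to x'_{u(i)}$. The 2-cells, which exist only between 1-cells with the same bijection, are families of 2-cells of $\sX$. This section is devoted to the following tool.

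\begin{prop}\label{fam}
The 2-groupoid $\Fam_\kappa(\sX)$ is acyclic.
\end{prop}

We first treat groups. For $\Sym(\kappa)$ itself the next lemma is due to de la Harpe and McDuff \cite{HM}. We include a proof of the variant that we need. All products are unrestricted.

\begin{lema}\label{wreath}
For any family of groups $(H_c)_{c\in C}$, the group $W=\prod_{c\in C}\big(H_c^\kappa\rtimes\Sym(\kappa)\big)$ is acyclic.
\end{lema}

\begin{proof}
We may assume that $C\ne\emptyset$. Call a family $S=(S_c)$ of free $H_c$-sets \emph{large} if every $S_c$ has $\kappa$ orbits. Maps are equivariant, subsets are invariant, and all operations on families are componentwise. Any two large families are isomorphic, and $W$ is the automorphism group of a large family $U$. Fix an isomorphism $U\sqcup U\cong U$, with components $i_1,i_2$. For maps $a,b:U\to U$ we use it to regard $a\sqcup b$ as a map $U\to U$. Put $s(a)=a\sqcup\id$.

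Let $M$ be the semigroup of injections $f:U\to U$ such that $U\setminus f(U)$ is large. Write $f<f'$ if $f=f'm$ for some $m\in M$. Equivalently, $f(U)\subset f'(U)$ and the difference is large. This is a strict partial order, preserved by the action of $W$ by composition on the left.

\smallbreak
\emph{Step 1. The poset $M$ is contractible.} Finitely many sets of cardinality $\kappa$, repetitions allowed, contain pairwise disjoint subsets of cardinality $\kappa$. Indeed, each contains an atom of cardinality $\kappa$ of the Boolean algebra they generate, and such an atom can be split into as many pieces as needed. Let $F\subset M$ be finite and nonempty. Applying this remark to sets of orbits, choose pairwise disjoint large subfamilies $S_f,T_f\subset f(U)$, for $f\in F$.

Choose $r(f)\in M$ whose image is the union of the $S_{f'}$ with $f'\in F$ and $f'\le f$. Then $r$ is order preserving and $r(f)<f$. The complement of $S=\bigcup_fS_f$ is large. Split it into two large halves, and choose $e\in M$ whose image is the union of $S$ and one half. Then $f>r(f)<e$ for all $f\in F$, so the inclusion $F\to M$ is null-homotopic.

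\smallbreak
\emph{Step 2. The monoid $M_+=M\cup\{\id\}$ has contractible classifying space.} We use the argument of \cite{S1} for the monoid of injections. The equations $i_1m=s(m)i_1$ and $i_2=s(m)i_2$ are natural transformations from the identity and from the trivial endomorphism of $M_+$ to the endomorphism $s$. So the identity of $BM_+$ is null-homotopic.

\smallbreak
\emph{Step 3.} Let $n\ge1$, and assume that $H_q(W)=0$ for $0<q<n$. A $p$-simplex of the order complex of $M$ can be written uniquely as
$$f>fm_1>\dots>fm_1\cdots m_p,\qquad f,m_1,\dots,m_p\in M.$$
The group $W$ is transitive on $M$, so the orbits of $p$-simplices are indexed by $M^p$. The stabilizer of this simplex is the automorphism group of $U\setminus f(U)$, which is isomorphic to $W$. By Step 1 there is a spectral sequence \cite[VII.7]{Br}
$$E^1_{pq}\cong\bigoplus_{M^p}H_q(W)\ \Longrightarrow\ H_{p+q}(W).$$
The row $q=0$ is the normalized bar complex of $M_+$, so $E^2_{p0}=0$ for $p>0$ by Step 2. The rows $0<q<n$ vanish. Hence the edge map $E^1_{0n}\to H_n(W)$ is onto. The stabilizer of the vertex $i_2$ is $s(W)$, so $s_*$ is onto on $H_n(W)$. Since $s\circ s$ is conjugate to $s$, the map $s_*$ is also idempotent. Thus $s_*=\id$.

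Choose an isomorphism of $U$ with a countably infinite disjoint union of copies of $U$, and let $t:W\to W$ be given by $t(w)=w\sqcup w\sqcup\cdots$. The homomorphism $w\mapsto w\sqcup t(w)$ is conjugate to $t$. By the K\"unneth formula and the inductive hypothesis, $H_n(W\times W)=H_n(W)\oplus H_n(W)$. The restrictions of $\sqcup:W\times W\to W$ to the two factors are conjugate to $s$. Therefore $t_*=\id+t_*$ on $H_n(W)$, and $H_n(W)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fam}]
The construction $\Fam_\kappa$ preserves biequivalences. By (N1) and (N2) we may assume that $\sX$ is a disjoint union of 2-groupoids with one 0-cell, given by group objects in categories $\Hc^c$, $c\in C$. Then $\Fam_\kappa(\sX)$ is connected, and the endomorphism category of the family indexed by $C\times\kappa$ is a group object $\Wc$ with
$$\Wc_n=\prod_{c\in C}\big((\Hc^c_n)^\kappa\rtimes\Sym(\kappa)\big).$$
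Every $B\Wc_n$ is acyclic by Lemma \ref{wreath}. By the spectral sequence of a simplicial space, so is the realization of $[n]\mapsto B\Wc_n$. Now apply (N2).
\end{proof}

\section{Coherence and uniqueness for group actions}\label{S:coherence}

Let $\Fc$ be a \emph{family} of subgroups of $G$, that is, a nonempty set of subgroups closed under conjugation and under taking subgroups. The main cases are $\Fc=\{1\}$ and the family of all subgroups. The stabilizer of a cell $x$ is denoted by $G_x$.

\begin{defi}\label{ample}
A strict $G$-2-category $\Ac$ is \emph{$(\Fc,\kappa)$-ample} if it is a free 2-category, the stabilizers of its 0-cells belong to $\Fc$, and the following conditions hold for every $H\in\Fc$.
\begin{itemize}
\item[(A0)] The 2-functor $j_H:\Fix_H\Ac\to\Ac^H$ is a biequivalence.
\item[(A1)] For every 0-cell $A$ of $\Fix_H\Ac$, the set of 0-cells that have stabilizer $H$ and are equivalent to $A$ in $\Fix_H\Ac$ meets exactly $\kappa$ orbits of $G$.
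\item[(A2)] For every 1-cell $X$ of $\Fix_H\Ac$, the set of edges that have stabilizer $H$ and are isomorphic to $X$ in $\Fix_H\Ac$ meets exactly $\kappa$ orbits of $G$.
\end{itemize}
\end{defi}

Condition (A0) is automatic for $H=1$. Its analogue for categories is called saturation in \cite{S2}.

\begin{defi}
Let $\Bc$ be a 2-category with an action of $G$. The \emph{2-groupoid of ample models} $\Str(\Bc)=\Str_{\Fc,\kappa}(\Bc)$ is defined as follows.
\begin{itemize}
\item A 0-cell is a pair $(\Ac,\Hc)$, where $\Ac$ is $(\Fc,\kappa)$-ample and $\Hc:\Ac\to\Bc$ is a $G$-biequivalence.
\item A 1-cell $(\Ac,\Hc)\to(\Ac',\Hc')$ is a pair $(u,\theta)$, where $u:\Ac\to\Ac'$ is an equivariant isomorphism of 2-categories and $\theta:\Hc\to\Hc'u$ is an equivalence in $\Pse^G(\Ac,\Bc)$.
\item A 2-cell $(u,\theta)\Rightarrow(u,\theta')$ is an invertible $G$-modification $\theta\Rightarrow\theta'$. There are no other 2-cells.
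\end{itemize}
Composition is given by $(u',\theta')\circ(u,\theta)=(u'u,(\theta'u)\circ\theta)$.
\end{defi}

\begin{teo}\label{main}
Let $G$ be a group, $\Fc$ a family of subgroups, and $\kappa$ an infinite cardinal. For every 2-category $\Bc$ with an action of $G$, the 2-groupoid $\Str_{\Fc,\kappa}(\Bc)$ is acyclic.
\end{teo}

\begin{cor}\label{unique}
Every 2-category with an action of $G$ is $G$-biequivalent to an $(\Fc,\kappa)$-ample one, which is unique up to equivariant isomorphism. Moreover, every $G$-biequivalence $\Hc:\Ac\to\Ac'$ between $(\Fc,\kappa)$-ample $G$-2-categories is equivalent in $\Pse^G(\Ac,\Ac')$ to an equivariant isomorphism.
\end{cor}

\begin{proof}
The 2-groupoid $\Str(\Bc)$ is nonempty, and the 0-cells $(\Ac,\Hc)$ and $(\Ac',\Id)$ of $\Str(\Ac')$ are joined by a 1-cell.
\end{proof}

In the rest of the section we prove Theorem \ref{main}. We describe an ample model by its graph, and then choose the vertices and the edges in turn.

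\subsection{Reduction to equivariant 2-functors}

Composition with a $G$-biequivalence $\Bc\to\Bc'$ gives biequivalences $\Pse^G(\Ac,\Bc)\to\Pse^G(\Ac,\Bc')$ that commute strictly with precomposition by the isomorphisms $u$. It therefore gives a biequivalence $\Str(\Bc)\to\Str(\Bc')$. By Theorem \ref{bgm} we may assume that the action on $\Bc$ is strict. Put $\Rc=\Ps(EG,\Bc)$.

Let $\sS$ be the 2-groupoid whose 0-cells are the pairs $(\Ac,K)$, where $\Ac$ is ample and $K:\Ac\to\Rc$ is an equivariant 2-functor and a biequivalence. Its 1-cells and 2-cells are defined like those of $\Str(\Bc)$, with $\Fix_G\Ps(\Ac,\Rc)$ in place of $\Pse^G(\Ac,\Bc)$.

\begin{lema}\label{red1}
The 2-groupoids $\sS$ and $\Str(\Bc)$ are biequivalent.
\end{lema}

\begin{proof}
By Proposition \ref{cofree}(i), $\Str(\Bc)$ is isomorphic to the variant of $\sS$ in which $K$ is allowed to be an equivariant pseudofunctor. For such a $K$, the 2-functor $\overline K$ and the invertible transformation $\phi$ of Lemma \ref{bar} are equivariant. So the full sub-2-groupoid $\sS$ meets every equivalence class.
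\end{proof}

\begin{lema}\label{fixK}
Let $K:\Ac\to\Rc$ be an equivariant 2-functor that is a biequivalence, and let $H$ be a subgroup. Then $\Ac$ satisfies {\rm(A0)} for $H$ if and only if $\Fix_HK:\Fix_H\Ac\to\Fix_H\Rc$ is a biequivalence.
\end{lema}

\begin{proof}
We have $K^H\circ j_H=j_H\circ\Fix_HK$. The 2-functor $K^H:\Ac^H\to\Rc^H$ is a biequivalence, and so is the $j_H$ on the right, by Proposition \ref{cofree}(ii).
\end{proof}

\subsection{Labelled graphs}

A \emph{labelled graph} $(Q,p)$ is a directed graph $Q$ with an action of $G$ whose stabilizers lie in $\Fc$, together with an equivariant map of graphs $p$ from $Q$ to the graph of 0-cells and 1-cells of $\Rc$. We define a 2-category $\sP$. Its 0-cells are the labelled graphs that satisfy the following conditions for every $H\in\Fc$.
\begin{itemize}
\item[(P1)] For every 0-cell $B$ of $\Fix_H\Rc$, the set of vertices $v$ with $G_v=H$ and $p(v)\simeq B$ in $\Fix_H\Rc$ meets exactly $\kappa$ orbits.
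\item[(P2)] For all vertices $v,w$ fixed by $H$ and every 1-cell $X:p(v)\to p(w)$ of $\Fix_H\Rc$, the set of edges $e:v\to w$ with $G_e=H$ and $p(e)\cong X$ in $\Fix_H\Rc$ meets exactly $\kappa$ orbits.
\end{itemize}
A 1-cell $(u,\theta):(Q,p)\to(Q',p')$ consists of an isomorphism of $G$-graphs $u$ and of equivariant families
$$\theta_v:p(v)\to p'u(v),\qquad\theta_e:\theta_w\circ p(e)\Rightarrow p'u(e)\circ\theta_v\quad(e:v\to w).$$
We require that $\theta_v$ be an equivalence in $\Fix_{G_v}\Rc$ and that $\theta_e$ be invertible. A 2-cell $(u,\theta)\Rightarrow(u,\theta')$ is an equivariant family of invertible 2-cells $m_v:\theta_v\Rightarrow\theta'_v$ such that
\begin{equation}\label{modif}
(\id\circ m_v)\theta_e=\theta'_e(m_w\circ\id)\qquad\text{for every edge }e:v\to w.
\end{equation}
These cells are composed like pseudonatural transformations and modifications.

\begin{lema}\label{red2}
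Restriction to the graph of edges defines a biequivalence $\sS\to\sP$.
\end{lema}

\begin{proof}
Let $(\Ac,K)$ be a 0-cell of $\sS$. By Lemma \ref{fixK}, $\Fix_HK$ is a biequivalence for all $H\in\Fc$. Through these biequivalences, (A1) and (A2) become (P1) and (P2). So restriction is a well-defined 2-functor.

It is surjective on 0-cells. Given $(Q,p)$, extend $p$ to the category of paths in $Q$. Define the 2-cells between parallel paths $X,Y$ to be the 2-cells $p(X)\Rightarrow p(Y)$ of $\Rc$. This gives a free 2-category $\Ac$ with a strict action, and an equivariant 2-functor $K:\Ac\to\Rc$ that is fully faithful on hom-categories. Each $\Fix_HK$ is then fully faithful on hom-categories too. For $H\in\Fc$ it is surjective on 0-cells up to equivalence by (P1), and essentially surjective on hom-categories by (P2). Hence it is a biequivalence. Taking $H=1$ shows that $K$ is a biequivalence. Now (A0) follows from Lemma \ref{fixK}, and (A1), (A2) follow from (P1), (P2).

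It remains to show that restriction is an isomorphism on hom-categories. Let $(u,\theta)$ be a 1-cell between the restrictions of $(\Ac,K)$ and $(\Ac',K')$. The map $u$ extends uniquely to an isomorphism of the underlying categories. The 2-cells $\theta_e$ extend uniquely to paths in such a way that $\theta_{I_v}=\id$ and $\theta_{Y\circ X}=(\id\circ\theta_X)(\theta_Y\circ\id)$. For a 2-cell $\alpha:X\Rightarrow Y$ between paths from $v$ to $w$, naturality of $\theta$ is the equation
\begin{equation}\label{u2}
\big(K'(u(\alpha))\circ\id_{\theta_v}\big)\,\theta_X=\theta_Y\,\big(\id_{\theta_w}\circ K(\alpha)\big).
\end{equation}
The 2-functors $K$ and $K'$ are fully faithful on hom-categories, and so is composition with the equivalences $\theta_v$ and $\theta_w$. Thus \eqref{u2} determines $u(\alpha)$ uniquely, and $\alpha\mapsto u(\alpha)$ is bijective. Equation \eqref{u2} holds for identities, and it is stable under vertical composition, horizontal composition and the action of $G$. By uniqueness, $u$ is an equivariant isomorphism of 2-categories, and $\theta:K\to K'u$ is an equivariant pseudonatural transformation.

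To see that $\theta$ is an equivalence in $\Fix_G\Ps(\Ac,\Rc)$, complete $\theta_v$ to an adjoint equivalence in $\Fix_{G_v}\Rc$ for one vertex $v$ in each orbit, and translate these choices by $G$. The quasi-inverse of $\theta$ obtained by taking mates is equivariant, and so are its unit and counit. Hence $(u,\theta)$ extends uniquely to a 1-cell of $\sS$. Finally, \eqref{modif} holds for all paths as soon as it holds for edges, so the 2-cells of $\sS$ and $\sP$ agree.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemmas \ref{red1} and \ref{red2}, $\sP$ is a 2-groupoid, and it suffices to prove that it is acyclic. Let $\sV$ be the 2-groupoid defined like $\sP$, but with the edges and condition (P2) left out. Its 0-cells are the labelled $G$-sets $(V,p)$ that satisfy (P1). Forgetting the edges gives a 2-functor $\pi:\sP\to\sV$.

\smallbreak
\emph{The 2-functor $\pi$ satisfies the hypotheses of {\rm(N4)}.} Let $(u,\theta):(V,p)\to(V',p')$ be a 1-cell of $\sV$, and let $(Q',p')$ lie over $(V',p')$. Let $Q$ have vertex set $V$ and the same edges as $Q'$, with the endpoints transported by $u^{-1}$. Pick one edge $e:v\to w$ in each orbit. Its stabilizer $H$ fixes $v$ and $w$, so $\theta_v$ and $\theta_w$ are equivalences in $\Fix_H\Rc$. We can therefore choose, in $\Fix_H\Rc$, a 1-cell $p(e):p(v)\to p(w)$ and an invertible 2-cell
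$$\theta_e:\theta_w\circ p(e)\Rightarrow p'(e)\circ\theta_v.$$
Extend these choices equivariantly.

Given $H,v,w,X$ as in (P2), choose $X'$ in $\Fix_H\Rc$ with $\theta_w\circ X\cong X'\circ\theta_v$. For an edge $e:v\to w$ with stabilizer $H$, we have $p(e)\cong X$ in $\Fix_H\Rc$ if and only if $p'(e)\cong X'$ there. So $(Q,p)$ satisfies (P2), and the 1-cell has been lifted. A 2-cell $m$ lifts with any prescribed source, because \eqref{modif} can be solved uniquely for $\theta'_e$.

\smallbreak
\emph{The base is acyclic.} Let $\sX$ be defined like $\sV$, with (P1) replaced by the condition that $V$ is a single orbit. Every 0-cell of $\sX$ is isomorphic to an orbit $G/H$, with $H\in\Fc$, labelled by $gH\mapsto gB$ for a 0-cell $B$ of $\Fix_H\Rc$. A labelled orbit is equivalent to this one exactly when it contains a point $v$ with $G_v=H$ and $p(v)\simeq B$ in $\Fix_H\Rc$. Thus (P1) says that each equivalence class of $\sX$ occurs $\kappa$ times among the orbits of $V$. The 1-cells and 2-cells of $\sV$ are given orbit by orbit. Hence decomposition into orbits is a biequivalence $\sV\to\Fam_\kappa(\sX)$, and $\sV$ is acyclic by Proposition \ref{fam}.

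\smallbreak
\emph{The fibers are acyclic.} The fiber of $\pi$ over $(V,p)$ has only identity 2-cells. Its objects are the $G$-sets $E$ over $V\times V$, labelled equivariantly by 1-cells of $\Rc$ with the prescribed endpoints, that satisfy (P2). A morphism is an isomorphism $u$ of $G$-sets over $V\times V$, with an equivariant family of invertible 2-cells $p(e)\Rightarrow p'u(e)$.

Let $\sY$ be the groupoid defined in the same way, with (P2) replaced by the condition that $E$ is a single orbit. Every object of $\sY$ is isomorphic to the orbit $G/H$ determined by some $H,v,w,X$ as in (P2). Another object is isomorphic to this one exactly when it contains an edge $e:v\to w$ with $G_e=H$ and $p(e)\cong X$ in $\Fix_H\Rc$. So the fiber is equivalent to $\Fam_\kappa(\sY)$, which is acyclic by Proposition \ref{fam}.

\smallbreak
By (N4) and the Serre spectral sequence, $H_*(|\sP|)\cong H_*(|\sV|)\cong H_*(\mathrm{point})$.\qed

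\section{A universal strict model}\label{S:universal}

We call a 2-category \emph{$\kappa$-ample} if it is ample for the trivial group. This means that it is free, every 0-cell is equivalent to exactly $\kappa$ 0-cells, and every 1-cell is isomorphic to exactly $\kappa$ edges. By Corollary \ref{unique}, every 2-category $\Bc$ is biequivalent to a $\kappa$-ample 2-category $\Bc_\kappa$, which is unique up to isomorphism. Actions on $\Bc$ and on $\Bc_\kappa$ correspond by transport of structure. Put
$$\Gamma=\Aut(\Bc_\kappa),\qquad N=\{u\in\Gamma:\ u\text{ is pseudonaturally equivalent to }\Id\}.$$
A homomorphism $G\to\Gamma$ is called $(\Fc,\kappa)$-ample if the strict action that it defines is.

\begin{teo}\label{universal}
Let $G$ be a group with $|G|\le\kappa$, and let $\Fc=\{1\}$.
\begin{itemize}
\item[(i)] Every action of $G$ on $\Bc_\kappa$ is equivalent to an $(\Fc,\kappa)$-ample strict action on the same 2-category $\Bc_\kappa$.
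\item[(ii)] Equivalence classes of actions of $G$ on $\Bc_\kappa$ correspond bijectively to $N$-conjugacy classes of $(\Fc,\kappa)$-ample homomorphisms $G\to\Gamma$. The $G$-biequivalence classes correspond to $\Gamma$-conjugacy classes.
\item[(iii)] If $|G|<\kappa$, a homomorphism $G\to\Gamma$ is $(\{1\},\kappa)$-ample if and only if $G$ acts freely on the 0-cells.
\item[(iv)] Suppose that $\Bc$ has at most $\kappa$ cells and that $\kappa^{|G|}=\kappa$; the latter holds whenever $G$ is finite. Then {\rm(i)} and {\rm(ii)} hold for every family $\Fc$. For an $(\Fc,\kappa)$-ample action on $\Bc_\kappa$ and $H\in\Fc$, there is an isomorphism of 2-categories
$$\Fix_H\Bc_\kappa\cong(\Bc^H)_\kappa.$$
\end{itemize}
\end{teo}

\begin{proof}
(i). Given an action on $\Bc_\kappa$, choose a 0-cell $(\Ac,\Hc)$ of $\Str(\Bc_\kappa)$. Since $|G|\le\kappa$, a set that meets exactly $\kappa$ orbits has cardinality $\kappa$. So the underlying 2-category of $\Ac$ is $\kappa$-ample. By Corollary \ref{unique} for the trivial group, the underlying pseudofunctor of $\Hc$ is equivalent to an isomorphism $u:\Ac\to\Bc_\kappa$. Carry the strict action on $\Ac$ to $\Bc_\kappa$ along $u$. Then $\Hc u^{-1}$ is a $G$-biequivalence from this strict action to the given one, and its underlying pseudofunctor is equivalent to the identity.

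(ii). Let $\rho,\rho':G\to\Gamma$ be ample. By Corollary \ref{unique}, a $G$-biequivalence $\Hc$ between the corresponding actions is equivalent to some $u\in\Gamma$ with $\rho'=u\rho u^{-1}$. We have $u\in N$ exactly when the underlying pseudofunctor of $\Hc$ is equivalent to the identity. Conversely, any such $u$ is a $G$-biequivalence. Together with (i), this gives both bijections.

(iii). If $G$ acts freely on 0-cells, it acts freely on edges. Since $|G|<\kappa$, a set of cardinality $\kappa$ meets exactly $\kappa$ orbits, so (A1) and (A2) hold. The converse is part of the definition.

(iv). The 2-category $\Bc_\kappa$ has at most $\kappa$ cells. As $\kappa^{|G|}=\kappa$, the same holds for $(\Bc_\kappa)^H$, for every action and every subgroup $H$. Also, $G$ has at most $2^{|G|}\le\kappa$ subgroups.

Let $\Ac$ be an $(\Fc,\kappa)$-ample model of an action on $\Bc_\kappa$. By (A0), $\Fix_H\Ac$ is biequivalent to $(\Bc_\kappa)^H$ for $H\in\Fc$. Counting cells according to their stabilizers, (A1) shows that $\Ac$ has at most $\kappa$ 0-cells, and then (A2) shows that it has at most $\kappa$ edges. A path is fixed by $H$ exactly when all its vertices and edges are. So $\Fix_H\Ac$ is free on the fixed subgraph. By (A1), (A2) and the bounds just obtained, it is $\kappa$-ample. The case $H=1$ is all that the proofs of (i) and (ii) require. For general $H\in\Fc$, the isomorphism follows from the uniqueness of $(\Bc^H)_\kappa$.
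\end{proof}

\subsection{The group of strict automorphisms}

Theorem \ref{universal} uses only the zeroth homology of $\Str(\Bc)$. The vanishing of the higher homology has the following meaning.

\begin{teo}\label{plus}
The natural map $B\Gamma\to B\AUT(\Bc_\kappa)\simeq B\AUT(\Bc)$ has acyclic homotopy fiber. Hence $N$ is perfect, and $B\AUT(\Bc)$ is the plus construction of $B\Gamma$ with respect to $N$. If $\widetilde N$ is the universal central extension of $N$, then
$$\Gamma/N\cong\pi_1B\AUT(\Bc),\qquad H_2(N)\cong\Inv\Zc(\Bc),\qquad H_3(\widetilde N)\cong\Aut_{\Zc(\Bc)}(\mathbf 1).$$
\end{teo}

\begin{proof}
Put $X=B\AUT(\Bc_\kappa)$. The homotopy fiber of $B\Gamma\to X$ is the Borel construction of the action of $\Gamma$ on $\Omega X\simeq|\AUT(\Bc_\kappa)|$ by right translation. Consider $\Str(\Bc_\kappa)$ for the trivial group. By (N3), this Borel construction is the classifying space of the full sub-2-groupoid on the pairs $(\Bc_\kappa,\Hc)$. As $\Str(\Bc_\kappa)$ is connected, the inclusion of this sub-2-groupoid is a biequivalence. So the fiber is acyclic by Theorem \ref{main}.

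A map with acyclic fiber is onto on $\pi_1$, and it is the plus construction with respect to the kernel on $\pi_1$, which here is $N$. Its pullbacks are homology isomorphisms. Pulling back to the universal cover gives $BN\to\widetilde X$, so $H_1(N)=0$ and $H_2(N)\cong\pi_2X$. Pulling back further to the 2-connected cover gives the classifying space of a central extension $\widetilde N$ of $N$ by $\pi_2X$. It satisfies $H_1(\widetilde N)=H_2(\widetilde N)=0$ and $H_3(\widetilde N)\cong\pi_3X$. The first two equalities say that the extension is universal.
\end{proof}

\subsection{The center of the equivariantization}

Condition (A0) also gives a short proof of \cite[Theorem 7.1]{BGM}, which is stated there for finite groups.

\begin{cor}
Let an arbitrary group $G$ act on $\Bc$, and let $\Phi:\Bc^G\to\Bc$ be the forgetful 2-functor. Then $G$ acts on $\Zc(\Phi)$, and there is a monoidal equivalence $\Zc(\Bc^G)\simeq\Zc(\Phi)^G$.
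\end{cor}

\begin{proof}
Replace $\Bc$ by a model $\Ac$ that is ample for the family of all subgroups. Then $\Phi$ is replaced by the inclusion of $\Cc=\Fix_G\Ac$, and $G$ acts strictly on $\Zc(\Phi)$. By (A0), \eqref{EG} and \eqref{exchange}, the 2-functor
$$\Ps(\Cc,\Cc)\to\Ps(\Cc,\Ac^G)\cong\Ps(\Cc,\Ac)^G$$
is a biequivalence. It sends $\Id_\Cc$ to $(\Phi,I,\id)$. By \eqref{eq1}, the monoidal category of endomorphisms of this 0-cell is $\Zc(\Phi)^G$.
\end{proof}

\section{The size of a strict model}\label{S:size}

If $\Bc$ has at most $\kappa$ cells, then so does $\Bc_\kappa$, and it carries the actions of all groups of cardinality at most $\kappa$. We now show that this bound is optimal, and we determine when it can be removed. The successor of $\kappa$ is denoted by $\kappa^+$.

\begin{teo}\label{sharp}
For a 2-category $\Bc$, the following are equivalent.
\begin{itemize}
\item[(i)] There is a small 2-category $\Ac$ such that every action of every group $G$ on $\Bc$ is $G$-biequivalent to a strict action on $\Ac$.
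\item[(ii)] The groups $\Inv\Zc(\Bc)$ and $\Aut_{\Zc(\Bc)}(\mathbf 1)$ are trivial.
\end{itemize}
If these conditions fail, then for every infinite $\kappa$ there is an action on $\Bc$ of a group $G$ of cardinality $\kappa^+$ that is not $G$-biequivalent to a strict action on any 2-category with at most $\kappa$ cells.
\end{teo}

We use a Heisenberg group, in the spirit of McKenzie's work on groups that do not embed in $\Sym(\kappa)$ \cite{Mc}.

\begin{lema}\label{heis}
There are a group $D$ of cardinality $\kappa^+$ and an element $d\in D$ of infinite order that acts trivially on every $D$-set of cardinality at most $\kappa$.
\end{lema}

\begin{proof}
Let $L$ be the free abelian group with basis $(e_i)_{i<\kappa^+}$, with the bilinear form $\langle e_i,e_j\rangle=\delta_{ij}$. Let $D=L\times L\times\Z$, with product
$$(x,y,n)(x',y',n')=(x+x',\,y+y',\,n+n'+\langle x,y'\rangle).$$
Put $x_i=(e_i,0,0)$, $y_i=(0,e_i,0)$ and $d=(0,0,1)$. Let $z$ be a point of a $D$-set of cardinality at most $\kappa$. The map $i\mapsto(x_iz,y_iz)$ takes the same value at three distinct indices $i,j,k$. Then $x_i^{-1}x_j$ and $y_i^{-1}y_k$ fix $z$. Their commutator is $d$, because $\langle e_j-e_i,e_k-e_i\rangle=1$.
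\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $X=B\AUT(\Bc)$. We use the description of actions in Section \ref{S:dictionary}. If (ii) holds, then $X\simeq B\pi$ with $\pi=\pi_1X$. This equivalence defines an action of $\pi$ on $\Bc$, and every action of every group $G$ is equivalent to its pullback along a homomorphism $G\to\pi$. By Theorem \ref{bgm}, the action of $\pi$ has a strict model $\Ac$. This proves (i).

Suppose that (ii) fails. It suffices to prove the last assertion. Let $n\in\{2,3\}$ be least with $\pi_nX\ne0$, and let $a:S^n\to X$ represent a nonzero element. Let $q:T^n\to S^n$ collapse the $(n-1)$-skeleton of the torus. By the Hurewicz theorem, a lift of $aq$ to the universal cover of $X$ is nonzero on $H_n$. So $aq$ is not null-homotopic.

Let $G$ be the amalgam of $\Z^n$ with $n$ copies of $D$, in which the $i$th basis vector is identified with the element $d$ of the $i$th copy. Then $|G|=\kappa^+$. A model of $BG$ is obtained from $T^n$ by attaching a copy of $BD$ to each coordinate circle by a cylinder \cite[II.7]{Br}. Since $q$ is constant on these circles, $aq$ extends by the constant map to a map $BG\to X$. The resulting action of $G$ on $\Bc$ restricts to an action of $\Z^n$ that is not $\Z^n$-biequivalent to a trivial action.

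On the other hand, let $G$ act strictly on a 2-category with at most $\kappa$ cells. By Lemma \ref{heis}, every basis vector of $\Z^n$ fixes every cell, so $\Z^n$ acts trivially. Hence the two actions of $G$ are not $G$-biequivalent.
\end{proof}

\begin{exa}
The passage from $\Bc$ to $\Bc_\kappa$ is needed even when $\Bc$ is free and $G$ has order two. Let $\Bc$ have one 0-cell, one 1-cell, and the group $\Z/2$ of 2-cells. Then $\Aut(\Bc)$ is trivial, so the only strict action is the trivial one, for which $\Bc^G\ne\emptyset$. Let $G=\Z/2$ act with $F_g$ and $\chi_{g,h}$ identities, and with $\omega$ a normalized cocycle representing the nonzero class in $H^3(G,\Z/2)$. The 2-cells $\Pi_{g,h}$ of a 0-cell of $\Bc^G$ would exhibit $\omega$ as a coboundary \cite[\S4.1]{BGM}. So $\Bc^G=\emptyset$ for this action.
\end{exa}

\begin{rmk}
In Theorem \ref{main}, ``acyclic'' cannot be improved to ``contractible'', whichever class of strict models is used. For the trivial group, the proof of Theorem \ref{plus} would give $B\Aut(\Ac)\simeq B\AUT(\Bc)$ for a model $\Ac$. This is impossible when condition (ii) of Theorem \ref{sharp} fails, because the left-hand side is aspherical.
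\end{rmk}

\section{Graded extensions of fusion categories}\label{S:tensor}

Let $\ku$ be an algebraically closed field of characteristic zero. Theorems \ref{main}, \ref{universal} and \ref{plus} hold, with the same proofs, for $\ku$-linear 2-categories and pseudofunctors that are linear on 2-cells. Indeed, the strict model of \cite{BGM}, the 2-category $\Rc$ and the 2-category constructed in Lemma \ref{red2} inherit linear structures. The maps on 2-cells defined in Lemma \ref{bar} and by \eqref{u2} are linear. The indexing 2-categories $\mathcal I$ and $EG$ are left unchanged.

Let $\Cc$ be a fusion category over $\ku$, and let $\Bc$ be a small model of the linear 2-category of finite semisimple $\Cc$-module categories. By the main theorem of \cite{D1}, the monoidal 2-groupoid of linear biequivalences of $\Bc$ is equivalent to the Brauer--Picard 2-groupoid $\mathbf{BrPic}(\Cc)$ of invertible $\Cc$-bimodule categories. The homotopy groups of $B\mathbf{BrPic}(\Cc)$ in degrees $1,2,3$ are $\operatorname{BrPic}(\Cc)$, $\Inv\Zc(\Cc)$ and $\ku^\times$ \cite{ENO}.

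Let $G$ be finite. By \cite{ENO}, in the form given in \cite{DN}, faithfully $G$-graded extensions of $\Cc$, up to graded equivalences that are the identity on $\Cc$, correspond to equivalence classes of monoidal 2-functors $G\to\mathbf{BrPic}(\Cc)$. These are the equivalence classes of linear actions of $G$ on $\Bc$. Taking $\kappa=\aleph_0$ in Theorems \ref{universal} and \ref{plus}, we obtain a description of all these extensions in terms of one discrete group.

\begin{cor}
Let $\Gamma$ be the group of linear automorphisms of $\Bc_{\aleph_0}$, and let $N$ be the subgroup of those equivalent to the identity.
\begin{itemize}
\item[(i)] For every finite group $G$, equivalence classes of $G$-graded extensions of $\Cc$ correspond bijectively to $N$-conjugacy classes of homomorphisms $G\to\Gamma$ that act freely on 0-cells.
\item[(ii)] The space $B\mathbf{BrPic}(\Cc)$ is the plus construction of $B\Gamma$ with respect to $N$. In particular $\Gamma/N\cong\operatorname{BrPic}(\Cc)$, $H_2(N)\cong\Inv\Zc(\Cc)$ and $H_3(\widetilde N)\cong\ku^\times$.\qed
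\end{itemize}
\end{cor}

\end{document}
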